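\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sqddbar}{\sqrt{-1} \partial \bar{\partial}}
\newcommand{\cmu}{\bm{\check{\mu}}}
\newcommand{\csig}{\bm{\check{\sigma}}}
\newcommand{\NAmu}{\bm{\check{\mu}}_{\mathrm{NA}}}
\newcommand{\cW}{\check{\mathcal{W}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title[Perelman's entropy and $\mu$-cscK metrics: finite dimensional aspect]{Perelman's entropy and $\mu$-cscK metrics -- Finite dimensional aspect: a short proof of Inoue's theorems}
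\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue proved that the $\mu^\lambda$-entropy of a test configuration never exceeds Perelman's $\mu^\lambda$-entropy of a K\"ahler metric in the polarization. He deduced that, for $\lambda \le 0$, the minimizers of Perelman's entropy are exactly the $\mu^\lambda$-cscK metrics.

We give a short proof of the inequality, for every $\lambda \in \R$ and every test configuration, without geodesic rays or pluripotential theory. We embed the manifold in projective space as in Donaldson's lower bound on the Calabi functional. The gradient term of the $W$-entropy is then controlled by the defect in Jensen's inequality for a finite sum.

We also give short proofs of the variational characterizations of $\mu^\lambda$-cscK metrics, so that all three of Inoue's main theorems are recovered.
\end{abstract}

\maketitle

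\tableofcontents

\section{Introduction}

In this article we reprove the main theorems of Inoue's paper \cite{Ino3} on Perelman's entropy in a K\"ahler class. The deepest of them, Theorem \ref{inequality} below, bounds this entropy from below by an invariant of test configurations.

The bound belongs to the same family as those of Donaldson \cite{Don} for the Calabi functional and of He \cite{He} and Dervan--Sz\'ekelyhidi \cite{DS} for the $H$-functional. Inoue's proof, the only one we know of, follows \cite{DS} in working along weak geodesic rays. Ours follows the finite dimensional method of \cite{Don}. For recent work on the Calabi functional, see Frey \cite{Fre}, who extends that method to more general degenerations, and Hisamoto \cite{His} on the sharpness of Donaldson's bound.

\subsection{Backgrounds: $\mu$-cscK metrics and equivariant intersection}

\subsubsection{$\mu$-cscK metric}

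Throughout, $X$ is a connected projective manifold of dimension $n$, $L$ is an ample $\mathbb{Q}$-line bundle, and $\cH (X, L)$ is the space of K\"ahler forms in $c_1 (L)$. Our tensor conventions are listed in section \ref{convention}. For $\lambda \in \R$, $\omega \in \cH (X, L)$ and a smooth real function $f$, put
\[ s^\lambda_f (\omega) := s (\omega) + 2 \bar{\Box} f - |\partial f|^2 - \lambda f. \]
If $\partial^\sharp f$ is holomorphic and $s^\lambda_f (\omega)$ is constant, one calls $\omega$ a \textit{$\mu^\lambda$-cscK metric} with respect to $\mathrm{Im}\, \partial^\sharp f$. This notion, introduced in \cite{Ino1} (see also \cite{Lah}), covers cscK metrics and K\"ahler--Ricci solitons.

\subsubsection{Equivariant intersection}

Let $Y$ be a projective $\C^\times$-scheme of pure dimension $m$ and $M$ an equivariant $\mathbb{Q}$-line bundle. For an equivariant Chow class $\alpha$, the push-forward of $e^{c_1 (M)} \cap \alpha$ to a point is a power series $(\alpha. e^M; \rho)$ in the equivariant parameter $\rho$. We omit $\alpha$ when it is the fundamental cycle $[Y]$. To match the signs of \cite{Ino3}, we let the representation of weight $w$ have first Chern class $-w \rho$. The group acts on sections by $(t \cdot z) (x) = t \cdot z (t^{-1} x)$. We use two standard theorems.

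\textit{Equivariant Chern--Weil theory} (\cite[Section 7.1]{BGV}; for singular $Y$ see \cite[Section 5]{Don}). Suppose $(Y, M)$ is the restriction of a smooth polarized $\C^\times$-variety $(P, M)$ to an invariant subscheme. Let $\omega \in c_1 (M)$ be a $U (1)$-invariant K\"ahler form on $P$. Let $h$ be its moment map, normalized to be $-w$ at a fixed point where $M$ has weight $w$. Then
\begin{align}
\label{CW1}
(e^M; \rho) &= \int_{[Y]} e^{\rho h} \frac{\omega^m}{m!},
\\
\label{CW2}
-2\pi (K_Y. e^M; \rho) &= \int_Y (s (\omega) + \rho \bar{\Box} h) e^{\rho h} \frac{\omega^m}{m!} \qquad \text{if } Y = P.
\end{align}

\textit{Equivariant Riemann--Roch} (\cite{EG}; see \cite[Appendix B]{BHJ1}). Write the equivariant Todd class of $Y$ as $[Y] - \frac{1}{2} \kappa_Y + \dotsb$. This defines $\kappa_Y$, which equals $K_Y$ when $Y$ is normal. For sufficiently divisible $k$,
\begin{equation}
\label{RR}
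\sum_{i, w} (-1)^i e^{-\rho w/k} \dim H^i (Y, kM)_w = k^m (e^M; \rho) - \frac{k^{m-1}}{2} (\kappa_Y. e^M; \rho) + \dotsb.
\end{equation}
This is an identity of formal series in $\rho$. Each coefficient is a Laurent polynomial in $k$, and the dots stand for terms of degree at most $m-2$ in $k$.

\subsection{Main concepts and results}

\subsubsection{Perelman's entropies}

For $\omega \in \cH (X, L)$ and a Lipschitz function $f$, write $dv = \omega^n/n!$ and put
\begin{align*}
\cW (\omega, f) &:= - \frac{\int_X (s (\omega) + |\partial f|^2) e^f dv}{\int_X e^f dv},
\\
\check{S} (\omega, f) &:= \frac{\int_X (n+f) e^f dv}{\int_X e^f dv} - \log \int_X e^f dv.
\end{align*}
In the normalization of \cite{Ino3}, the \textit{$W$-entropy} and the \textit{$\mu$-entropy} of Perelman \cite{Per} are
\[ \cW^\lambda := \cW + \lambda \check{S}, \qquad \cmu^\lambda (\omega) := \sup_{f \in C^{0,1} (X)} \cW^\lambda (\omega, f). \]
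Adding a constant to $f$ changes nothing. Thus $\cW^\lambda$ is a function on the tangent bundle $T \cH (X, L) = \cH (X, L) \times C^\infty (X)/\R$. Following Inoue, we call $f$ a \textit{momentum} and $(\omega, f)$ a \textit{state}.

\subsubsection{$\mu$-entropy of test configuration}

A \textit{test configuration} $(\cX, \cL; \rho)$ consists of a flat projective $\C^\times$-equivariant morphism of schemes $\cX \to \C$, a relatively ample equivariant $\mathbb{Q}$-line bundle $\cL$, an equivariant identification with $(X, L) \times \C^*$ over $\C^*$, and a real number $\rho \ge 0$. We do not assume that $\cX$ is normal. On the central fibre $(\cX_0, \cL_0)$ we put
\[ V (\rho) := (e^{\cL_0}; \rho), \qquad Q (\rho) := -2\pi (\kappa_{\cX_0}. e^{\cL_0}; \rho). \]
Both series converge everywhere (Lemma \ref{partition}), and $V (\rho) > 0$ by (\ref{CW1}). Comparing homogeneous terms gives $(\cL_0. e^{\cL_0}; \rho) = n V (\rho) + \rho V' (\rho)$. Hence Inoue's invariants \cite{Ino2, Ino3} are
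\[ \cmu (\cX, \cL; \rho) = - \frac{Q (\rho)}{V (\rho)}, \qquad \csig (\cX, \cL; \rho) = n + \frac{\rho V' (\rho)}{V (\rho)} - \log V (\rho), \]
and $\cmu^\lambda := \cmu + \lambda \csig$. For normal $\cX$, the paper \cite{Ino3} gives both this expression and an equivalent one on the compactification $\bar{\cX}$. We check the equivalence in section \ref{normal}, where we also treat the non-archimedean variant $\NAmu^\lambda$.

\subsubsection{$\mu$-entropy for vectors}

By a \textit{vector} we mean an element $\xi$ of the Lie algebra $\mathfrak{t}$ of a compact torus $T$ acting holomorphically on $(X, L)$. Choose a $T$-invariant $\omega' \in \cH (X, L)$ and a function $\mu_\xi$ with $d\mu_\xi = -i_\xi \omega'$, and put
\[ \cmu^\lambda (X, L; \xi) := \cW^\lambda (\omega', \mu_\xi). \]
This is continuous in $\xi \in \mathfrak{t}$. Suppose $\xi = \rho \eta$ with $\eta$ integral and $\rho \ge 0$. Then (\ref{CW1}), (\ref{CW2}) and the integration by parts (\ref{parts}) identify $\cmu^\lambda (X, L; \xi)$ with $\cmu^\lambda (\cX, \cL; \rho)$ for the product configuration of $\eta$. Such $\xi$ are dense in $\mathfrak{t}$. So the definition does not depend on $\omega'$, and
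\begin{equation}
\label{vector}
\cmu^\lambda (X, L; \xi) \le \sup_{(\cX, \cL; \rho)} \cmu^\lambda (\cX, \cL; \rho).
\end{equation}

\subsubsection{Main results}

The next three statements are the main theorems of \cite{Ino3}. We have added condition (c), which corresponds to a corollary there.

\begin{thm}
\label{critical}
Let $\lambda \in \R$. A state $(\omega, f)$ is critical for $\cW^\lambda: T \cH (X, L) \to \R$ if and only if $\partial^\sharp f$ is holomorphic and $\omega$ is $\mu^\lambda$-cscK with respect to $\mathrm{Im}\, \partial^\sharp f$.
\end{thm}

\begin{thm}
\label{minimizer}
Let $\lambda \le 0$. Then $\cmu^\lambda$ is a smooth function on $\cH (X, L)$, and these conditions on $\omega \in \cH (X, L)$ are equivalent.
\begin{enumerate}
\item[(a)] $\omega$ is $\mu^\lambda$-cscK.
\item[(b)] $\omega$ minimizes $\cmu^\lambda$.
\item[(b')] $\omega$ is critical for $\cmu^\lambda$.
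\item[(c)] $\cmu^\lambda (\omega) = \sup_{(\cX, \cL; \rho)} \cmu^\lambda (\cX, \cL; \rho)$.
\item[(d)] $\cmu^\lambda (\omega) = \cmu^\lambda (X, L; \xi)$ for some vector $\xi$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{inequality}
For every $\lambda \in \R$,
\[ \sup_{(\cX, \cL; \rho)} \cmu^\lambda (\cX, \cL; \rho) \le \inf_{\omega \in \cH (X, L)} \cmu^\lambda (\omega), \]
the supremum being taken over all test configurations.
\end{thm}

We obtain Theorem \ref{inequality} from the following statement, in which $\lambda$ does not appear.

\begin{thm}
\label{momenta}
For every $\omega \in \cH (X, L)$ and every test configuration $(\cX, \cL; \rho)$, there is a sequence $f_k \in C^\infty (X)$ with
\[ \liminf_{k \to \infty} \cW (\omega, f_k) \ge \cmu (\cX, \cL; \rho), \qquad \lim_{k \to \infty} \check{S} (\omega, f_k) = \csig (\cX, \cL; \rho). \]
\end{thm}

Section \ref{variational} proves Theorem \ref{critical} and the smoothness in Theorem \ref{minimizer}. Section \ref{Bergman section} proves Theorem \ref{momenta} without using section \ref{variational}, and then deduces the remaining claims.

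\subsubsection{Interpretation of the proof: the defect in Jensen's inequality}

Embed $X$ by an $L^2$-orthonormal basis $(z_i)$ of $H^0 (X, kL)$ adapted to the test configuration, with weights $w_i$. Put $a_i = -\rho w_i/k$. At each point of $X$, let $\av{\cdot}$ be the average over $i$ with probabilities proportional to $|z_i|^2$. Consider Jensen's inequality
\[ e^{\av{a}} \le \av{e^a}. \]
The integral of the left side is at least $V (\rho) - O (k^{-2})$, because it decreases as $X$ flows to $\cX_0$. The integral of the right side against the Bergman density is the character $\sum_i e^{a_i}$, whose subleading term is given by $Q (\rho)$. At order $1/k$, this bounds $\int_X s (\omega) e^{\av{a}} dv$ by $Q (\rho)$.

Up to here we have Donaldson's argument \cite{Don} with the Hamiltonian replaced by its exponential, and Jensen's inequality used as in Berezin \cite{Ber} and Lieb \cite{Lie}. It misses the gradient term of $\cW$. The additional step is Proposition \ref{defect}. It shows that the difference of the two sides controls the gradient term, with the sharp constant, for a function $t^{-1} \log \av{e^{ta}}$ with suitable $t$.

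The proof in \cite{Ino3} needs the $C^{1,1}$-regularity of geodesic rays \cite{CTW}, a weighted version of the convexity theorem of Berman--Berndtsson \cite{BB}, a slope formula on snc models building on \cite{BHJ2, S-D}, and an approximation of general test configurations by smooth ones. None of these occurs here. Our analytic inputs for Theorem \ref{inequality} are those of \cite{Don}: the Bergman expansion of one smooth metric, and the continuity of integration over the fibres of a flat family. We do not reprove Inoue's convexity and slope formula along geodesics, which are of independent interest.

\subsubsection{Conventions}
\label{convention}

We write $\omega = \sqrt{-1} g_{i \jb} dz^i \wedge d\bar{z}^j$, $R_{i \jb} = -\partial_i \partial_{\jb} \log \det g$ and $s (\omega) = g^{i \jb} R_{i \jb}$. For real functions, we put
\[ \bar{\Box} f = -g^{i \jb} f_{i \jb}, \quad \partial^\sharp f = g^{i \jb} f_{\jb} \partial_i, \quad (\partial u, \partial f) = \mathrm{Re} (g^{i \jb} u_i f_{\jb}), \quad |\partial f|^2 = (\partial f, \partial f). \]
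Then
\begin{equation}
\label{parts}
\int_X (\bar{\Box} u) e^f dv = \int_X (\partial u, \partial f) e^f dv.
\end{equation}
Subscripts on functions denote covariant derivatives, and repeated indices are summed in a unitary frame. Thus $\partial^\sharp f$ is holomorphic exactly when $f_{ij} = 0$. We call $f$ \textit{normalized} if $\int_X e^f dv = 1$.

\section{Perelman's entropy and $\mu$-cscK metrics}
\label{variational}

\subsection{The $W$-entropy on a fibre}

Here $\omega$ is fixed.

\subsubsection{Critical momentum}

The classical ground state substitution gives an exact formula.

\begin{lem}
\label{fibre}
For normalized $f \in C^\infty (X)$ and normalized $g \in C^{0,1} (X)$,
\begin{equation}
\label{ground}
\cW^\lambda (\omega, g) = \lambda n - \int_X \Big( s^\lambda_f (\omega) + |\partial (g-f)|^2 - \lambda (g-f) \Big) e^g dv.
\end{equation}
In particular, $f$ is critical for $\cW^\lambda (\omega, \cdot)$ if and only if $s^\lambda_f (\omega)$ is constant.
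\end{lem}

\begin{proof}
By (\ref{parts}), we may replace the term $2 \bar{\Box} f$ in the integrand by $2 (\partial f, \partial g)$. The bracket then becomes $s (\omega) + |\partial g|^2 - \lambda g$, which proves (\ref{ground}). Now differentiate at $g = f$ in a direction $u$ with $\int_X u e^f dv = 0$. The result is $-\int_X s^\lambda_f (\omega) u e^f dv$.
\end{proof}

\subsubsection{Maximal momentum}

In \cite{Ino3} a maximizer is found by the direct method, following Rothaus \cite{Rot}. We need one only for $\lambda \le 0$, where there is a shorter route.

\begin{prop}
\label{maximal}
Let $\lambda \le 0$. There is a unique normalized $f_\omega \in C^\infty (X)$ for which $s^\lambda_{f_\omega} (\omega)$ is constant. It depends smoothly on $\omega$, and $\cmu^\lambda (\omega) = \cW^\lambda (\omega, f_\omega)$.
\end{prop}

\begin{proof}
For $u = e^{f/2}$ we have
\[ u \, s^\lambda_f (\omega) = 4 \bar{\Box} u + s (\omega) u - 2 \lambda u \log u. \]
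If $\lambda = 0$, take for $u$ a positive first eigenfunction of $4 \bar{\Box} + s (\omega)$. If $\lambda < 0$, the right side is negative for a small constant $u = c_- > 0$ and positive for a large constant $u = c_+$. The method of sub- and supersolutions \cite[Section 9]{KW} then gives a smooth $u$ with values in $[c_-, c_+]$ for which it vanishes. In both cases we normalize $f = 2 \log u$ by adding a constant.

Since $s^\lambda_f (\omega)$ is constant, (\ref{ground}) gives for every normalized $g$
\[ \cW^\lambda (\omega, f) - \cW^\lambda (\omega, g) = \int_X |\partial (g-f)|^2 e^g dv - \lambda \int_X (g-f) e^g dv. \]
The last integral is a relative entropy of probability measures, hence non-negative. So $f$ is the only normalized maximizer. This proves uniqueness and the formula for $\cmu^\lambda (\omega)$.

The linearization of $s^\lambda_f (\omega)$ in $f$ is $\psi \mapsto 2 \bar{\Box} \psi - 2 (\partial f, \partial \psi) - \lambda \psi$. This elliptic operator is self-adjoint for $e^f dv$, preserves the constants, and is positive on their orthogonal complement. It is therefore an isomorphism $C^{p+2, \alpha}/\R \to C^{p, \alpha}/\R$ for all $p \ge 0$ and $0 < \alpha < 1$. Smooth dependence follows from the implicit function theorem, elliptic regularity and uniqueness.
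\end{proof}

\subsection{Critical states}

As in \cite[Section 1]{Per}, we vary the metric while keeping the measure $e^f dv$ fixed. This avoids differentiating the scalar curvature.

\begin{prop}
\label{variation}
Let $f \in C^\infty (X)$ be normalized. Put $\omega_t = \omega + t \sqddbar \varphi$, and define $f_t$ by $e^{f_t} \omega_t^n = e^f \omega^n$. Then
\[ \frac{d}{dt}\Big|_{t=0} \cW^\lambda (\omega_t, f_t) = \int_X \Big( f_{ij} \varphi_{\ib \jb} - (s^\lambda_f (\omega))_i \varphi_{\ib} \Big) e^f dv. \]
\end{prop}

\begin{proof}
The closed $(1,1)$-form $P$ with components $P_{i \jb} = R_{i \jb} - f_{i \jb}$ depends only on the volume form $e^f dv$, so it does not change with $t$. By (\ref{parts}),
\[ \cW^\lambda (\omega_t, f_t) = \lambda n - \int_X (\mathrm{tr}_{\omega_t} P - \lambda f_t) e^f dv. \]
Since $\dot{f}_0 = \bar{\Box} \varphi$, the derivative is $\int_X (P_{i \jb} \varphi_{j \ib} + \lambda f_i \varphi_{\ib}) e^f dv$. The closedness of $P$ and the Ricci identity give, respectively,
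\begin{align*}
e^{-f} \nabla_j (e^f P_{i \jb}) &= (s (\omega) + \bar{\Box} f)_i + R_{i \jb} f_j - f_{i \jb} f_j,
\\
e^{-f} \nabla_{\jb} (e^f f_{ij}) &= -(\bar{\Box} f)_i + R_{i \jb} f_j + f_{ij} f_{\jb}.
\end{align*}
The first line minus the second is $(s^0_f (\omega))_i$. Multiplying this identity by $\varphi_{\ib} e^f$ and integrating by parts gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
The fibre directions and the directions of Proposition \ref{variation} span the tangent space at $(\omega, f)$. Hence the state is critical exactly when $s^\lambda_f (\omega)$ is constant and $\int_X f_{ij} \varphi_{\ib \jb} e^f dv = 0$ for all $\varphi$. Taking $\varphi = f$ shows that the second condition means $f_{ij} = 0$.
\end{proof}

\section{$W$-entropy along Bergman embeddings}
\label{Bergman section}

We first prove two inequalities on a fixed projective space. We then apply them to the embeddings given by $kL$ and let $k \to \infty$.

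\subsection{Two inequalities on projective space}

\subsubsection{First observation: variance is a squared gradient}

Let $\Omega = \sqddbar \log \sum_i |z_i|^2$ be the Fubini--Study form on $\PP^N$. For $b \in \R^{N+1}$, define a function on $\PP^N$ by
\[ \av{b} := \frac{\sum_i b_i |z_i|^2}{\sum_i |z_i|^2}. \]
Expressions such as $b^2$ and $e^b$ are taken componentwise. We have the classical identity
\begin{equation}
\label{variance}
|\partial \av{b}|_\Omega^2 = \av{b^2} - \av{b}^2.
\end{equation}
Indeed, at a unit vector $z$ the tangent space is $z^\perp$ with its standard Hermitian product, and $\partial \av{b}$ is the product with $(b_i z_i)_i$. The projection of this vector to $z^\perp$ has squared length $\av{b^2} - \av{b}^2$.

We also use that restricting a covector to a submanifold does not increase its norm.

Fix $a \in \R^{N+1}$ and consider the smooth functions
\[ F_0 := \av{a}, \qquad F_t := t^{-1} \log \av{e^{ta}} \quad (t > 0). \]
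By Jensen's inequality, $F_t$ is non-decreasing in $t \ge 0$.

\subsubsection{Monotonicity along a one parameter subgroup}

With $F_0$ in place of $e^{F_0}$, the following is the convexity of the Chow norm used in \cite{Zha} and \cite[Section 4]{Don}.

\begin{prop}
\label{monotone}
Let $Y \subset \PP^N$ be a compact complex submanifold of dimension $n$. Put $\gamma_t [z_i] = [e^{-t a_i/2} z_i]$ and $Y_t = \gamma_t (Y)$. Then $\int_{Y_t} e^{F_0} \Omega^n$ is non-increasing in $t$.
\end{prop}

\begin{proof}
At $t = 0$, the derivative of $\gamma_t^* \Omega$ is $-\sqddbar F_0$. That of $\gamma_t^* F_0$ is $\av{a}^2 - \av{a^2} = -|\partial F_0|^2_\Omega$. Using the group law and then (\ref{parts}) on $Y_t$, we get
\begin{align*}
\frac{d}{dt} \int_{Y_t} e^{F_0} \Omega^n
&= - \int_{Y_t} e^{F_0} \big( |\partial F_0|^2_\Omega \, \Omega^n + n \sqddbar F_0 \wedge \Omega^{n-1} \big)
\\
&= - \int_{Y_t} e^{F_0} \big( |\partial F_0|^2_\Omega - |\partial (F_0|_{Y_t})|^2_{\Omega|_{Y_t}} \big) \Omega^n \le 0. \qedhere
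\end{align*}
\end{proof}

\subsubsection{The defect in Jensen's inequality}

This is the key step. The device of repeatedly halving $t$ is borrowed from the proof by Aida--Stroock \cite{AS} that a Poincar\'e inequality implies exponential integrability.

\begin{prop}
\label{defect}
For every finite positive measure $\nu$ on $\PP^N$, there is $t \in (0, 1/2]$ such that
\[ \int |\partial F_t|^2_\Omega \, e^{F_t} d\nu \le 2 \int (e^{F_1} - e^{F_0}) d\nu. \]
\end{prop}

\begin{proof}
Let $0 < t \le 1/2$. Applying (\ref{variance}) to $b = e^{ta}$, for which $\av{b} = e^{t F_t}$, we get
\[ e^{2t F_{2t}} = e^{2t F_t} \big( 1 + t^2 |\partial F_t|^2_\Omega \big). \]
Raise this to the power $1/(2t) \ge 1$. Bernoulli's inequality gives
\[ t \, |\partial F_t|^2_\Omega \, e^{F_t} \le 2 (e^{F_{2t}} - e^{F_t}). \]
Now integrate and sum over $t = 1/2, 1/4, 1/8, \ldots$. The right side telescopes, and $F_t \ge F_0$, so
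\[ \sum_t t \int |\partial F_t|^2_\Omega \, e^{F_t} d\nu \le 2 \int (e^{F_1} - e^{F_0}) d\nu. \]
These values of $t$ add up to $1$, so one of them satisfies the claim.
\end{proof}

\subsection{Asymptotics of the embeddings}

Fix $\omega \in \cH (X, L)$ and a test configuration $(\cX, \cL; \rho)$. Choose $l$ so that $l \cL$ is a relatively very ample equivariant line bundle whose positive multiples have no higher cohomology on the fibres. From now on, $k$ runs over the positive multiples of $l$.

\subsubsection{Preparations}

Give $lL$ a Hermitian metric with Chern form $l \omega$. Together with $dv$, it defines an $L^2$-product on $H^0 (X, kL)$. For an orthonormal basis $z_0, \ldots, z_N$, put $B_k = \sum_i |z_i|^2$. The theorem of Tian, Catlin, Zelditch and Lu \cite{Tia, Cat, Zel, Lu} states that
\begin{equation}
\label{Bergman}
B_k = k^n \Big( 1 + \frac{s (\omega)}{4\pi k} + O (k^{-2}) \Big) \quad \text{in } C^2 (X).
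\end{equation}
For the embedding $X \subset \PP^N$ given by the basis, it follows that
\begin{equation}
\label{metric}
\frac{\Omega|_X}{2\pi k} = \omega + \frac{\sqddbar \log B_k}{2\pi k} = \omega + O (k^{-2}).
\end{equation}

Let $w_0 \ge \dotsb \ge w_N$ be the weights of $H^0 (\cX_0, k \cL_0)$, and let $\tau$ be the coordinate on $\C$. The next lemma is \cite[Lemma 2]{Don}.

\begin{lem}
\label{basis}
We can choose the orthonormal basis so that $X \subset \PP^N$ is the fibre over $1$ of an equivariant embedding $(\cX, k \cL) \subset (\PP^N, \mathcal{O} (1)) \times \C$, where the coordinate $z_i$ has weight $w_i$. The fibre over $\tau \neq 0$ is then the image of $X$ under $[z_i] \mapsto [\tau^{-w_i} z_i]$.
\end{lem}

\begin{proof}
The graded $\C [\tau]$-module $H^0 (\cX, k \cL)$ is finitely generated and torsion free, so it has a homogeneous basis. This basis restricts to a basis on every fibre. It therefore has the form $(\tau^{-w_i} z_i)$, with $(z_i)$ a basis of $H^0 (X, kL)$. The Gram--Schmidt process replaces $z_i$ by a combination of the $z_j$ with $j \le i$. Since $w_j \ge w_i$ for such $j$, it changes $(\tau^{-w_i} z_i)$ by an invertible triangular matrix over $\C [\tau]$. The new basis gives the embedding.
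\end{proof}

We also need (\ref{RR}) on $\cX_0$ as an asymptotic expansion at a fixed value of $\rho$. We do not claim this as new (compare the description of the $\mu$-entropy by filtrations in \cite{Ino4}), but we include a proof.

\begin{lem}
\label{partition}
The series $V$ and $Q$ define entire functions, and for each $\rho$,
\[ Z_k (\rho) := \sum_i e^{-\rho w_i/k} = k^n \Big( V (\rho) + \frac{Q (\rho)}{4\pi k} + O (k^{-2}) \Big). \]
\end{lem}

\begin{proof}
Let $\chi_k (q) = \sum_i q^{w_i}$ be the character of $H^0 (\cX_0, k \cL_0)$, and let $b_0, \ldots, b_M$ be the weights for $k = l$. By the Hilbert--Serre theorem,
\[ \sum_{m \ge 1} \chi_{ml} (q) y^m = \frac{A (y, q)}{\prod_{j=0}^M (1 - q^{b_j} y)}, \qquad A \in \mathbb{Z} [y, q^{\pm 1}]. \]
Multiply by $y^{-m-1} dy$, where $m > \deg_y A$. This form has no pole at infinity, so $\chi_{ml} (q)$ is minus the sum of its residues at the points $y = q^{-b_j}$.

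Fix $R > 0$ and $R' > R \max_j |b_j|$. Substitute $k = ml$, $q = e^{-\rho/k}$ and $y = e^{-u/k}$. For complex $|\rho| < R$ and large $k$, we obtain
\[ Z_k (\rho) = \frac{k^M}{2\pi \sqrt{-1}} \oint_{|u| = R'} \frac{A (e^{-u/k}, e^{-\rho/k}) \, e^{u/l}}{\prod_{j=0}^M k (1 - e^{-(u + \rho b_j)/k})} \, du. \]
Each factor of the denominator is holomorphic in $(1/k, \rho)$. At $1/k = 0$ it equals $u + \rho b_j$, which stays away from zero on the contour. Hence the integral is holomorphic in $(1/k, \rho)$ for small $|1/k|$ and $|\rho| < R$. This gives a convergent expansion $Z_k (\rho) = \sum_{p \le M} c_p (\rho) k^p$ with holomorphic $c_p$.

Comparing Taylor coefficients in $\rho$ with (\ref{RR}), we find $c_p = 0$ for $p > n$, $c_n = V$ and $c_{n-1} = Q/(4\pi)$. Since $R$ was arbitrary, the lemma follows.
\end{proof}

\subsubsection{Construction of the momenta}

\begin{proof}[Proof of Theorem \ref{momenta}]
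Embed $X$ in $\PP^N$ as in Lemma \ref{basis}, put $a_i = -\rho w_i/k$, and form the functions $F_t$. Let $r > 0$ be an auxiliary parameter. The implied constants below depend only on $\omega$, $(\cX, \cL; \rho)$ and $r$.

\textit{Step 1: the lower bound.} We claim that
\begin{equation}
\label{lower}
\int_X e^{r F_0} dv \ge V (r \rho) - O (k^{-2}).
\end{equation}
This is clear for $\rho = 0$. For $\rho > 0$, apply Proposition \ref{monotone} to $Y = X$ and the vector $ra$. Then $Y_t$ is the fibre of $\cX$ over $\tau = e^{-t r \rho/(2k)}$. By flatness, $Y_t$ converges as a current to the cycle $[\cX_0]$ when $t \to \infty$. Therefore
\[ \int_X e^{r F_0} \frac{1}{n!} \Big( \frac{\Omega}{2\pi k} \Big)^n \ge \int_{[\cX_0]} e^{r F_0} \frac{1}{n!} \Big( \frac{\Omega}{2\pi k} \Big)^n = V (r \rho). \]
The equality is (\ref{CW1}), since the moment map of $\Omega/(2\pi k)$ is $-\av{w}/k$. Now (\ref{metric}) gives (\ref{lower}).

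\textit{Step 2: the character.} The $z_i$ have $L^2$-norm one, so
\[ \int_X \av{e^{ra}} B_k \, dv = \sum_i e^{r a_i} = Z_k (r \rho). \]
By (\ref{Bergman}) and Lemma \ref{partition}, the integral $\int_X \av{e^{ra}} dv$ is bounded in $k$, and
\begin{equation}
\label{upper}
\int_X \av{e^{ra}} \Big( 1 + \frac{s (\omega)}{4\pi k} \Big) dv = V (r \rho) + \frac{Q (r \rho)}{4\pi k} + O (k^{-2}).
\end{equation}
Put $D_k := \int_X (e^{F_1} - e^{F_0}) dv \ge 0$. Subtracting (\ref{lower}) from (\ref{upper}) at $r = 1$ gives
\begin{equation}
\label{difference}
4\pi k D_k + \int_X s (\omega) e^{F_1} dv \le Q (\rho) + O (k^{-1}).
\end{equation}
In particular, $D_k = O (k^{-1})$.

\textit{Step 3: the gradient term.} Apply Proposition \ref{defect} to the measure $dv$ on $X \subset \PP^N$. Let $t_k \in (0, 1/2]$ be the resulting number, and put
\[ f_k := F_{t_k}|_X. \]
By (\ref{metric}), we have $|\partial f_k|^2_\omega \le 2\pi k (1 + O (k^{-2})) |\partial F_{t_k}|^2_\Omega$ on $X$. Hence
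\[ \int_X |\partial f_k|^2_\omega \, e^{f_k} dv \le 4\pi k D_k + O (k^{-2}). \]
Since $F_0 \le f_k \le F_1$ on $X$, replacing $F_1$ by $f_k$ changes the integral in (\ref{difference}) by at most $D_k \sup_X |s (\omega)|$. We conclude that
\begin{equation}
\label{numerator}
\int_X \big( s (\omega) + |\partial f_k|^2_\omega \big) e^{f_k} dv \le Q (\rho) + O (k^{-1}).
\end{equation}

\textit{Step 4: the mass and the entropy.} For $r \ge 1/2$ we have $t_k \le r$, so
\[ e^{r F_0} \le e^{r f_k} \le e^{r F_r} = \av{e^{ra}} \quad \text{on } X. \]
By (\ref{lower}) and (\ref{upper}), it follows that $\int_X e^{r f_k} dv \to V (r \rho)$ for every $r \ge 1/2$. These integrals are convex in $r$ and their limit is differentiable. So their derivatives at $r = 1$ converge as well:
\[ \int_X e^{f_k} dv \to V (\rho), \qquad \int_X f_k e^{f_k} dv \to \rho V' (\rho). \]
Thus $\check{S} (\omega, f_k) \to \csig (\cX, \cL; \rho)$, and (\ref{numerator}) gives $\liminf \cW (\omega, f_k) \ge -Q (\rho)/V (\rho)$.
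\end{proof}

\subsubsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{inequality}]
Take $f_k$ as in Theorem \ref{momenta}. Since $\check{S} (\omega, f_k)$ converges, for $\lambda$ of either sign we have
\[ \cmu^\lambda (\omega) \ge \liminf_{k \to \infty} \big( \cW (\omega, f_k) + \lambda \check{S} (\omega, f_k) \big) \ge \cmu^\lambda (\cX, \cL; \rho). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimizer}]
By Proposition \ref{maximal}, the function $\cmu^\lambda (\omega) = \cW^\lambda (\omega, f_\omega)$ is smooth. In particular, (b) implies (b').

Assume (b'). Since $f_\omega$ is critical in the fibre, the chain rule shows that $(\omega, f_\omega)$ is a critical state. Theorem \ref{critical} gives (a).

Assume (a), and take a normalized $f$ with $\partial^\sharp f$ holomorphic and $s^\lambda_f (\omega)$ constant. Then $f = f_\omega$ by uniqueness. The Hamiltonian vector field $\xi$ of $f$ is Killing, so it generates a compact torus acting on $(X, L)$ and preserving $\omega$. We may take $\mu_\xi = f$, and then $\cmu^\lambda (X, L; \xi) = \cW^\lambda (\omega, f_\omega) = \cmu^\lambda (\omega)$. This is (d).

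Finally, (\ref{vector}) and Theorem \ref{inequality} give, for every vector $\xi$,
\[ \cmu^\lambda (X, L; \xi) \le \sup_{(\cX, \cL; \rho)} \cmu^\lambda (\cX, \cL; \rho) \le \inf_{\omega' \in \cH (X, L)} \cmu^\lambda (\omega') \le \cmu^\lambda (\omega). \]
Hence (d) implies (c), and (c) implies (b).
\end{proof}

\section{Observations}

We close by comparing the different forms of the invariant and by testing the constants on an example.

\subsection{Normal test configurations}
\label{normal}

Let $\cX$ be normal, and let $(\bar{\cX}, \bar{\cL}) \to \PP^1$ be the compactification that is equivariantly trivial near $\infty$. Since $d\tau/\tau$ is invariant, we have $K_{\bar{\cX}/\PP^1} = K_{\bar{\cX}} + [\cX_0] + [\cX_\infty]$ as equivariant classes.

\subsubsection{The formula on the compactification}

The two expressions for $\cmu^\lambda (\cX, \cL; \rho)$ in \cite{Ino3} agree because of the localization formulas
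\begin{equation}
\label{localization}
V (\rho) = (e^L) - \rho (e^{\bar{\cL}}; \rho), \qquad -\frac{Q (\rho)}{2\pi} = (K_X. e^L) - \rho (K_{\bar{\cX}/\PP^1}. e^{\bar{\cL}}; \rho).
\end{equation}
Here is a direct check. By Lemma \ref{basis}, the direct image of $k \bar{\cL}$ on $\PP^1$ is $\bigoplus_i \mathcal{O} (w_i)$. So the equivariant Euler characteristic of $k \bar{\cL}$ is $\bar{\chi}_k (q) = \sum_i (1 - q^{w_i + 1})/(1-q)$. Equivalently,
\[ \chi_k (q) = \chi_k (1) - (q^{-1} - 1) \big( \bar{\chi}_k (q) - \chi_k (1) \big). \]
Put $q = e^{-\rho/k}$ and apply (\ref{RR}) to $\cX_0$, $X$ and $\bar{\cX}$. The terms in $k^n$ give the first formula. The terms in $k^{n-1}$ then give
\[ -\frac{Q (\rho)}{2\pi} = (K_X. e^L) - \rho \big( (K_{\bar{\cX}}. e^{\bar{\cL}}; \rho) + V (\rho) + (e^L) \big), \]
which is the second. Applying $n + \rho \frac{d}{d\rho}$ to the first formula also gives the identity $nV + \rho V' = (L. e^L) - \rho (\bar{\cL}. e^{\bar{\cL}}; \rho)$ needed for $\csig$.

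\subsubsection{The non-archimedean $\mu$-entropy}

Replacing $K_{\bar{\cX}/\PP^1}$ in (\ref{localization}) by
\[ K^{\log}_{\bar{\cX}/\PP^1} = K_{\bar{\cX}} + [\cX_0^{\mathrm{red}}] + [\cX_\infty] \]
defines the non-archimedean $\mu$-entropy $\NAmu^\lambda (\cX, \cL; \rho) \ge \cmu^\lambda (\cX, \cL; \rho)$. Inoue's argument bounds this larger quantity too. That bound follows from Theorem \ref{inequality} by the usual base change (cf.\ \cite[Section 7]{BHJ1}, \cite{Ino4}).

\begin{cor}
For all $\lambda \in \R$, all $\omega \in \cH (X, L)$ and all normal test configurations, we have $\NAmu^\lambda (\cX, \cL; \rho) \le \cmu^\lambda (\omega)$.
\end{cor}

\begin{proof}
Let $d$ be a common multiple of the multiplicities of $\cX_0$. The normalized base change $(\cX_d, \cL_d)$ along $\tau \mapsto \tau^d$ has reduced central fibre. The map $\bar{\cX}_d \to \bar{\cX}$ is finite of degree $d$, is \'etale over $\C^*$, and multiplies weights by $d$. It pulls $\bar{\cL}$ back to $\bar{\cL}_d$. By the logarithmic ramification formula, it pulls $K^{\log}_{\bar{\cX}/\PP^1}$ back to $K^{\log}_{\bar{\cX}_d/\PP^1} = K_{\bar{\cX}_d/\PP^1}$. The projection formula and (\ref{localization}) give
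\[ \NAmu^\lambda (\cX, \cL; \rho) = \cmu^\lambda (\cX_d, \cL_d; \rho/d), \]
and Theorem \ref{inequality} applies to the right side.
\end{proof}

\subsection{The projective line}

Take $(X, L) = (\PP^1, \mathcal{O} (1))$ with the round metric of area one, and the product configuration of the standard action. The moment map is $x = |z|^2/(1 + |z|^2)$, and we have $s (\omega) = 4\pi$ and $|\partial x|^2 = 2\pi x (1-x)$. Here $a_i = \rho i/k$ for $0 \le i \le k$, and $\av{\cdot}$ is the binomial average. Thus
\[ F_t|_X = \frac{k}{t} \log \big( 1 - x + x e^{t \rho/k} \big) = \rho x + \frac{t \rho^2}{2k} x (1-x) + O (k^{-2}). \]
So $f_k$ converges smoothly to $f = \rho x$, and $4\pi k (e^{F_1} - e^{F_0})$ converges to $|\partial f|^2 e^f$. The defect in Jensen's inequality is asymptotically equal to the gradient term. In particular, the constant $2$ in Proposition \ref{defect} cannot be lowered. Both sides of (\ref{numerator}) tend to $2\pi (1 + e^\rho)$.

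\end{document}
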